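\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Alexandrov and Serrin Problems on Circular Domains]{The Alexandrov and Serrin problems for the complex Monge-Amp\`ere operator on circular domains}
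\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every dimension, that a closed connected real hypersurface with constant total Levi curvature which bounds a circular domain is a round sphere. No convexity or pinching is assumed. We also obtain an explicit stability estimate, and show that balls are the only circular domains on which Serrin's overdetermined problem for the complex Monge-Amp\`ere equation can be solved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Alexandrov's soap bubble theorem \cite{Al62} says that a closed, connected, embedded hypersurface of Euclidean space with constant mean curvature is a sphere. Its counterpart for boundary value problems is the theorem of Serrin \cite{Se71}: if the torsion function of a bounded domain has constant normal derivative, then the domain is a ball. Both were first proved by reflecting across hyperplanes, and both have since been extended to many non-linear equations.

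A reflection across a real hyperplane of $\C^{n+1}$, $n\geq1$, is neither holomorphic nor antiholomorphic, and the complex versions of these two problems are far less understood. Given a real hypersurface $M\subset\C^{n+1}$, let $\ell_1,\ldots,\ell_n$ be the eigenvalues of its Levi form, normalized to equal $1/R$ on a sphere of radius $R$. Their elementary symmetric functions are the Levi curvatures of $M$ \cite{BG78, ML04}. The last of them,
\[
K=\ell_1\cdots\ell_n,
\]
is the {\bf total Levi curvature}. It is related to the complex Monge-Amp\`ere operator in the same way that the Gauss curvature is related to the real one.

The Alexandrov problem asks whether a closed hypersurface with a constant Levi curvature has to be a sphere (see e.g. \cite{HL06, MM10}). Hounie-Lanconelli \cite{HL06} proved this for boundaries of Reinhardt domains in $\C^2$, and Martino-Tralli \cite{MT17} proved it for boundaries of star-shaped circular domains in $\C^2$. In this paper, a domain $\Omega$ is called {\bf circular} if $0\in\Omega$ and $e^{\sqrt{-1}\theta}\Omega=\Omega$ for all $\theta\in\R$. This symmetry removes only one of the $2n+1$ variables on $M$.

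We solve the Alexandrov problem for the total Levi curvature of circular domains in all dimensions.

\begin{theorem}\label{Theorem 1}
Let $n\geq1$, and let $M\subset\C^{n+1}$ be a smooth, compact, connected real hypersurface which bounds a circular domain. If the total Levi curvature of $M$ is constant, then $M$ is a sphere centered at the origin.
\end{theorem}

Theorem \ref{Theorem 1} is the limiting case of a reverse isoperimetric inequality. Write $P(\Omega)$ and $V(\Omega)$ for the perimeter and volume of $\Omega$, each divided by its value on the unit ball.

\begin{theorem}\label{Theorem 2}
Every smoothly bounded, strongly pseudoconvex, circular domain $\Omega\subset\C^{n+1}$ satisfies
\[
1\leq\frac{P(\Omega)}{V(\Omega)^{\frac{2n+1}{2n+2}}}\leq\left(\frac{\max_{\de\Omega}K}{\min_{\de\Omega}K}\right)^{\frac{2n+1}{2(n+1)^2}}.
\]
\end{theorem}

The lower bound here is the classical isoperimetric inequality. The upper bound involves no control of the diameter or of the second fundamental form, so it yields a stability estimate with a purely dimensional constant (Corollary \ref{stability}).

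The same method settles Serrin's problem for the complex Monge-Amp\`ere equation in this class of domains.

\begin{theorem}\label{Theorem 3}
Let $\Omega\subset\C^{n+1}$ be a smoothly bounded circular domain. Suppose that, for some constant $c$, there is a plurisubharmonic $u\in C^2(\ov\Omega)$ with
\begin{equation}\label{Serrin}
\begin{cases}
\det(u_{i\ov j})=1 & \text{in }\Omega,\\
u=0 & \text{on }\de\Omega,\\
|\nabla u|=2c & \text{on }\de\Omega.
\end{cases}
\end{equation}
Then $\Omega=\{|z|<c\}$ and $u=|z|^2-c^2$.
\end{theorem}

Finally, the constant in Theorem \ref{Theorem 1} can be replaced by a power of the support function $h=\langle z,\nu\rangle$, where $\nu$ is the outer unit normal.

\begin{theorem}\label{Theorem 4}
Let $\Omega\subset\C^{n+1}$ be a smoothly bounded, strongly pseudoconvex, circular domain. If $K=c\,h^p$ on $\de\Omega$ for some constants $c>0$ and $p\leq1$, then $\Omega$ is a ball.
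\end{theorem}

For $p>0$, the equation $K=c\,h^p$ describes hypersurfaces which shrink homothetically when moved with normal speed $K^{1/p}$. The case $p=1$ is a complex analogue of Firey's theorem on centrally symmetric convex bodies \cite{Fi74}. Some restriction on $p$ is needed, since every Hermitian ellipsoid solves the equation with $p=n+2$.

\subsection{Remarks on the Proofs}
The integral proofs of Alexandrov's theorem, due to Reilly \cite{Re77} and Ros \cite{Ro87}, combine an inequality of Heintze-Karcher type with a Minkowski formula. Martino-Montanari \cite{MM10} extended the first ingredient to the Levi curvatures. The second does not carry over. Its complex version involves the curvature of $M$ in the characteristic direction $J\nu$, which the Levi form does not see.

We do not use a Minkowski formula. Instead, we compare two topological integrals on the boundary of a circular domain. With $d\sigma$ the suitably normalized surface measure, they give
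\begin{equation}\label{two facts}
\int_M\frac{K}{h^{n+1}}\,d\sigma=1\leq\int_\Gamma\frac{K^2}{h}\,d\sigma,
\end{equation}
where $\Gamma\subset M$ is the set on which the second fundamental form is non-negative. The equality is the total mass of a Monge-Amp\`ere measure on $\CP^n$; it is classical, and is a special case of the Cauchy-Fantappi\`e formula. The inequality comes from the fact that the Gauss map sends $\Gamma$ onto the sphere, a device we borrow from Almgren \cite{Al86}. The point is that, on $\Gamma$, the circle action lets us bound the real Gauss curvature by $K^2/h$. Nothing about the characteristic direction is needed at the remaining points of $M$, and this is why convexity plays no role.

When $K$ is constant, \eqref{two facts} bounds the perimeter from above and from below, and the two bounds force equality in the isoperimetric inequality. The upper bound amounts to the isoperimetric inequality for Fefferman's measure, which was studied for circular hypersurfaces in $\C^2$ by Barrett-Hammond \cite{BH11}.

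For Theorem \ref{Theorem 3} we use Weinberger's auxiliary function \cite{We71} and a Pohozaev identity, as Brandolini-Nitsch-Salani-Trombetti \cite{BNST08} do for the real Hessian equations. Here the auxiliary function has a second use: it gives the pointwise bound $K\leq\sqrt h$ on $\Gamma$, which we insert into \eqref{two facts}.

\subsection{Previous Works}
Klingenberg \cite{Kl01} characterized the sphere by constant Levi mean curvature, under additional hypotheses on the second fundamental form. Monti-Morbidelli \cite{MoMo07} classified the Levi umbilical hypersurfaces with non-zero constant Levi curvature when $n\geq2$. Montanari-Lanconelli \cite{ML04} proved a strong comparison principle for the Levi curvature operators and deduced symmetry theorems from it. Martino-Montanari \cite{MM10} showed that a star-shaped hypersurface with a constant Levi curvature is a sphere, provided its mean curvature is bounded above by that of the corresponding sphere.

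Under symmetry assumptions, besides \cite{HL06}, there is the later work of Hounie-Lanconelli \cite{HL08} on a class of Reinhardt domains in higher dimensions. The closest result to ours is that of Martino-Tralli \cite{MT17}, which contains the case $n=1$ of Theorem \ref{Theorem 1}. Their proof goes through sub-Laplacians on $M$, and differs from ours in that case too.

For Serrin's problem, we mention the extensions to real Hessian equations in \cite{BNST08} and to other fully non-linear equations by Silvestre-Sirakov \cite{SS15}. The operators in those papers are invariant under the full orthogonal group, which the complex Monge-Amp\`ere operator is not.

\subsection{Further Directions}
Our results do not settle the Alexandrov or Serrin problem for arbitrary domains. Both halves of \eqref{two facts} use the circle action, and we need its fixed point to lie inside $\Omega$. Nor do we treat the lower Levi curvatures when $n\geq2$, since the equality in \eqref{two facts} is specific to the determinant. It would also be interesting to know whether Theorem \ref{Theorem 4} holds for $1<p<n+2$. This would correspond to the theorem of Brendle-Choi-Daskalopoulos \cite{BCD17} for the Gauss curvature.

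\subsection{Outline}
Section \ref{Background} fixes notation and collects what we need about circular domains. In Section \ref{Estimates} we establish \eqref{two facts}. Theorems \ref{Theorem 1} and \ref{Theorem 2} are proved in Section \ref{Alexandrov section}, and Theorem \ref{Theorem 3} in Section \ref{Serrin section}. Section \ref{Applications} contains some applications, including Theorem \ref{Theorem 4}. The integral formulas used along the way are derived in Appendix \ref{Appendix}.

\section{Background Results on Circular Domains}\label{Background}

\subsection{Definitions}
From now on we set $N=n+1$. A domain is a bounded, connected, open set $\Omega\subset\C^N$ with smooth boundary $M=\de\Omega$. We write $\langle\cdot,\cdot\rangle$ for the real Euclidean inner product, $J$ for multiplication by $\sqrt{-1}$, and $S$ for the unit sphere.

Let $dV$ be Lebesgue measure divided by the volume of the unit ball, and let $d\sigma$ be surface measure divided by the area of $S$. With $h=\langle z,\nu\rangle$, the divergence theorem gives
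\begin{equation}\label{P and V}
P(\Omega)=\int_Md\sigma,\qquad V(\Omega)=\int_\Omega dV=\int_Mh\,d\sigma.
\end{equation}

The second fundamental form of $M$ is $A(X,Y)=\langle D_X\nu,Y\rangle$. We put
\[
T=J\nu,\qquad\Hor=\{\nu,T\}^\perp,\qquad\Gamma=\{z\in M~|~A\geq0\text{ at }z\}.
\]

\begin{definition}
The {\bf Levi form} of $M$ is the symmetric bilinear form
\[
L(X,Y)=\tfrac12\big(A(X,Y)+A(JX,JY)\big),\qquad X,Y\in\Hor.
\]
Being $J$-invariant, it has eigenvalues $\ell_1,\ell_1,\ldots,\ell_n,\ell_n$, and we define $K=\ell_1\cdots\ell_n$. The domain $\Omega$ is {\bf strongly pseudoconvex} if $L>0$ everywhere on $M$.
\end{definition}

Note that the determinant of $L$ as a real form is $K^2$.

For a real function $u$ we write $u_i=\de u/\de z_i$ and $u_{\ov j}=\de u/\de\ov z_j$, and we sum over repeated indices. We set $|\de u|^2=u_ku_{\ov k}=\frac14|\nabla u|^2$ and $\Delta_\C u=u_{k\ov k}$. The complex Hessian of $u$ is the Hermitian form
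\begin{equation}\label{Q}
Q_u(X)=u_{i\ov j}X_i\ov{X_j}=\tfrac14\big(D^2u(X,X)+D^2u(JX,JX)\big).
\end{equation}
If $u$ is constant on $M$ and $\de_\nu u>0$, then along $M$ we have
\begin{equation}\label{level set}
\nabla u=2|\de u|\,\nu,\qquad D^2u|_{TM}=2|\de u|\,A,\qquad Q_u|_\Hor=|\de u|\,L.
\end{equation}

\subsection{Star-shapedness}
The next lemma is well known, and we include its short proof. We regard functions on $\CP^n$ as functions on $\C^N\setminus\{0\}$ which are constant on complex lines through the origin.

\begin{lemma}\label{star}
Let $\Omega$ be a strongly pseudoconvex circular domain. Then $h>0$ on $M$, and there is a function $\vp\in C^\infty(\CP^n)$ such that
\begin{equation}\label{graph}
M=M_\vp:=\{z\neq0~|~\log|z|^2+\vp(z)=0\}.
\end{equation}
\end{lemma}

\begin{proof}
A strongly pseudoconvex domain has a defining function $\rho\in C^\infty(\ov\Omega)$ which is strictly plurisubharmonic on $\ov\Omega$. After averaging, we may take $\rho$ to be invariant under the circle action.

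Let $\Omega'$ be the set of $z\in\Omega$ such that $\zeta z\in\Omega$ for all $\zeta\in\C$ with $|\zeta|\leq1$. It is open and contains $0$. For $z\in\Omega'$, the maximum principle gives $\rho(\zeta z)\leq\rho(z)$ whenever $|\zeta|\leq1$. This inequality passes to limits, so $\Omega'$ is also closed in $\Omega$. Hence $\Omega'=\Omega$.

Now fix $z\in M$. The function $g(\zeta)=\rho(\zeta z)$ is defined on the closed unit disc, where it is radial and strictly subharmonic. Its outward derivative on the unit circle, which equals $h(z)|\nabla\rho(z)|$, is therefore positive. Thus $h>0$, and each ray from the origin meets $M$ exactly once, transversally. The implicit function theorem and the invariance of $M$ give \eqref{graph}.
\end{proof}

\subsection{Dirichlet problem}
The proofs of Theorems \ref{Theorem 3} and \ref{Theorem 4} use the following special case of a theorem of Caffarelli-Kohn-Nirenberg-Spruck.

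\begin{theorem}[\cite{CKNS85}]\label{CKNS}
If $\Omega$ is strongly pseudoconvex, then there is a plurisubharmonic $u\in C^\infty(\ov\Omega)$ such that
\begin{equation}\label{torsion}
\begin{cases}
\det(u_{i\ov j})=1 & \text{in }\Omega,\\
u=0 & \text{on }M.
\end{cases}
\end{equation}
It is the only plurisubharmonic solution in $C^2(\ov\Omega)$.
\end{theorem}

On any domain, a plurisubharmonic solution $u\in C^2(\ov\Omega)$ of \eqref{torsion} has $Q_u>0$ on $\ov\Omega$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{AMGM}
\Delta_\C u\geq N,
\end{equation}
with equality exactly where $u_{i\ov j}=\delta_{ij}$. In particular $u<0$ in $\Omega$, and $\de_\nu u>0$ on $M$ by the Hopf lemma.

\subsection{Isoperimetric inequality}
We use the classical isoperimetric inequality, together with its quantitative form due to Fusco-Maggi-Pratelli \cite{FMP08}.

\begin{theorem}\label{isoperimetric}
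For a domain $\Omega\subset\C^N$, set $I(\Omega)=P(\Omega)V(\Omega)^{-\frac{2N-1}{2N}}$. Then $I(\Omega)\geq1$, with equality only for balls. Moreover, there is a ball $B$ with the same volume as $\Omega$ such that
\[
V(\Omega\triangle B)\leq C\,V(\Omega)\sqrt{I(\Omega)-1},
\]
where $C$ depends only on $N$.
\end{theorem}

\section{Integral Curvature Estimates}\label{Estimates}

This section is devoted to the two halves of \eqref{two facts}.

\subsection{The Monge-Amp\`ere mass}
Let $\FS=\ddbar\log|z|^2$ be the Fubini-Study form on $\CP^n$. For $\vp\in C^\infty(\CP^n)$, we write
\[
D_\vp=\frac{(\FS+\ddbar\vp)^n}{\FS^n}.
\]

\begin{proposition}\label{mass}
For every $\vp\in C^\infty(\CP^n)$, the hypersurface $M=M_\vp$ satisfies
\begin{equation}\label{mass eqn}
\int_MKh^{-N}\,d\sigma=1.
\end{equation}
Furthermore, viewing $K$ as a function on $\CP^n$, we have
\begin{equation}\label{K on CP}
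D_\vp=K\,e^{-n\vp/2}\big(1+|\de\vp|^2_{\FS}\big)^{\frac{n+2}{2}}.
\end{equation}
\end{proposition}

\begin{proof}
Set $G=\log|z|^2+\vp$ on $\C^N\setminus\{0\}$, and let $U^{i\ov j}$ be the cofactors of $(G_{i\ov j})$. Since $G(\zeta z)=G(z)+\log|\zeta|^2$, we have
\[
z_iG_i=1,\qquad z_iG_{i\ov j}=0.
\]
The first identity shows that $\langle z,\nabla G\rangle=2$, so $|\de G|=1/h$ on $M$. The second shows that $\det(G_{i\ov j})=0$.

At a point $z\in S$, the vector $z$ lies in the kernel of $Q_G$. The restriction of $Q_G$ to the complex orthogonal complement of $z$ represents $\FS+\ddbar\vp$, while the Euclidean metric there represents $\FS$. Computing in unitary coordinates in which $z$ is the last basis vector, we find
\begin{equation}\label{rank one}
U^{i\ov j}=D_\vp\,z_i\ov z_j\quad\text{on }S.
\end{equation}

By \eqref{div free}, we have $\de_{\ov j}(U^{i\ov j}G_i)=N\det(G_{i\ov j})=0$. Apply \eqref{divergence} between a small sphere about the origin and each of $M$ and $S$. This gives
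\[
\int_MU^{i\ov j}G_i\nu_j\,d\sigma=\int_SU^{i\ov j}G_iz_j\,d\sigma.
\]
By \eqref{boundary cofactor}, the integrand on the left is $K|\de G|^N=Kh^{-N}$. By \eqref{rank one}, the integrand on the right is $D_\vp$. The measure $d\sigma$ on $S$ pushes forward to the probability measure on $\CP^n$ proportional to $\FS^n$, so the right-hand side equals $1$ by Stokes' theorem. This proves \eqref{mass eqn}.

For \eqref{K on CP}, consider the function $U^{i\ov j}G_iG_{\ov j}$. It is homogeneous of degree $-2N$. It equals $D_\vp$ on $S$ by \eqref{rank one}, and it equals $K|\de G|^{n+2}$ on $M$ by \eqref{boundary cofactor}. Thus $D_\vp=K|z|^{2N}|\de G|^{n+2}$ on $M$. It remains to note that $|z|^2|\de G|^2=1+|\de\vp|_{\FS}^2$, and that $|z|=e^{-\vp/2}$ on $M$.
\end{proof}

\subsection{The Gauss map}
The circle action splits the second fundamental form into two blocks.

\begin{lemma}\label{splitting}
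Let $\Omega$ be a strongly pseudoconvex circular domain. Then, at every point of $\Gamma$, we have:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item $A(T+Y,T+Y)\geq1/h$ for all $Y\in\Hor$;
\item $0\leq\det A\leq K^2/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector field $\xi=Jz$ generates the circle action, so it is tangent to $M$. Differentiating the identity $\nu(e^{\sqrt{-1}\theta}z)=e^{\sqrt{-1}\theta}\nu(z)$ at $\theta=0$ gives $D_\xi\nu=T$. In other words,
\[
A(\xi,Y)=\langle T,Y\rangle\quad\text{for all }Y\in TM.
\]
We also have $\langle\xi,T\rangle=\langle z,\nu\rangle=h$, which is positive by Lemma \ref{star}. Hence the vector $T_0=\xi/h$ satisfies
\begin{equation}\label{T0}
T_0-T\in\Hor,\qquad A(T_0,T_0)=\frac1h,\qquad A(T_0,Y)=0\ \text{ for }Y\in\Hor.
\end{equation}

Given $Y\in\Hor$, write $T+Y=T_0+Y'$ with $Y'\in\Hor$. Then
\[
A(T+Y,T+Y)=\frac1h+A(Y',Y'),
\]
which proves (1).

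For (2), let $e_1,\ldots,e_{2n}$ be an orthonormal basis of $\Hor$. The change of basis from $(e_1,\ldots,e_{2n},T)$ to $(e_1,\ldots,e_{2n},T_0)$ has determinant one. By \eqref{T0}, it follows that
\[
\det A=\frac1h\det(A|_\Hor).
\]
On $\Gamma$, the forms $A|_\Hor$ and $A(J\cdot,J\cdot)|_\Hor$ are non-negative. They have the same determinant, and their average is $L$. Since $\det^{1/(2n)}$ is concave on non-negative symmetric $2n\times2n$ matrices, we obtain $0\leq\det(A|_\Hor)\leq\det L=K^2$.
\end{proof}

\begin{proposition}\label{Gauss}
If $\Omega$ is a strongly pseudoconvex circular domain, then
\begin{equation}\label{Gauss eqn}
\int_\Gamma\frac{K^2}{h}\,d\sigma\geq1.
\end{equation}
\end{proposition}

\begin{proof}
For any $e\in S$, the function $\langle z,e\rangle$ attains its maximum over $\ov\Omega$ at a point of $M$ where $\nu=e$ and $A\geq0$. So $\nu(\Gamma)=S$. The Jacobian of $\nu$ on $\Gamma$ is $\det A$, and the area formula gives $\int_\Gamma\det A\,d\sigma\geq1$. Now apply Lemma \ref{splitting} (2).
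\end{proof}

\section{The Alexandrov Problem}\label{Alexandrov section}

We prove Theorem \ref{Theorem 2} in a slightly stronger form, in which the upper bound for $K$ is required only on $\Gamma$.

\begin{theorem}[Theorem \ref{Theorem 2}]\label{reverse}
Let $\Omega$ be a strongly pseudoconvex circular domain, and set $\kappa=\max_\Gamma K/\min_MK$. Then
\[
1\leq I(\Omega)\leq\kappa^{\frac{2N-1}{2N^2}}.
\]
\end{theorem}

\begin{proof}
The first inequality is part of Theorem \ref{isoperimetric}. Both $I(\Omega)$ and $\kappa$ are unchanged by dilations, so we may assume that $\min_MK=1$. We abbreviate $P=P(\Omega)$ and $V=V(\Omega)$. By Lemma \ref{star}, Proposition \ref{mass} applies to $M$.

\bigskip
\noindent
{\bf Step 1.} $V\geq P^{\frac{N+1}{N}}$.
\bigskip

Since $K\geq1$, \eqref{mass eqn} gives $\int_Mh^{-N}d\sigma\leq1$. By H\"older's inequality and \eqref{P and V},
\[
P\leq\left(\int_Mh\,d\sigma\right)^{\frac{N}{N+1}}\left(\int_Mh^{-N}d\sigma\right)^{\frac{1}{N+1}}\leq V^{\frac{N}{N+1}}.
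\]

\bigskip
\noindent
{\bf Step 2.} $P\geq\kappa^{-\frac{2N-1}{N-1}}$.
\bigskip

Write $K^2/h=(Kh^{-N})^{\frac1N}K^{\frac{2N-1}{N}}$. By \eqref{Gauss eqn}, H\"older's inequality and \eqref{mass eqn},
\[
1\leq\left(\int_MKh^{-N}d\sigma\right)^{\frac1N}\left(\int_\Gamma K^{\frac{2N-1}{N-1}}d\sigma\right)^{\frac{N-1}{N}}\leq\left(\kappa^{\frac{2N-1}{N-1}}P\right)^{\frac{N-1}{N}}.
\]

\bigskip
\noindent
{\bf Step 3.} Conclusion.
\bigskip

Using Step 1 and then Step 2, we obtain
\[
I(\Omega)\leq P^{\,1-\frac{(N+1)(2N-1)}{2N^2}}=P^{-\frac{N-1}{2N^2}}\leq\kappa^{\frac{2N-1}{2N^2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1}]
Let $\Omega$ be the domain bounded by $M$. At a point of $M$ farthest from the origin we have $A>0$, and hence $L>0$. The constant $K$ is therefore positive, so no eigenvalue of $L$ vanishes anywhere on $M$. As $M$ is connected, $\Omega$ is strongly pseudoconvex.

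Theorem \ref{reverse}, with $\kappa=1$, now gives $I(\Omega)=1$. By Theorem \ref{isoperimetric}, $\Omega$ is a ball. Its center is fixed by the circle action, so it is the origin.
\end{proof}

\begin{remark}
The same argument shows that a strongly pseudoconvex circular domain is a ball as soon as $K=\min_MK$ at every point of $\Gamma$.
\end{remark}

\section{The Serrin Problem}\label{Serrin section}

\begin{proof}[Proof of Theorem \ref{Theorem 3}]
By the discussion following Theorem \ref{CKNS}, we have $c>0$ and $Q_u>0$ on $\ov\Omega$. It follows from \eqref{level set} that $\Omega$ is strongly pseudoconvex. Theorem \ref{CKNS} then shows that $u\in C^\infty(\ov\Omega)$, and the results of Section \ref{Estimates} apply.

Replacing $u$ by $c^{-2}u(cz)$, we may assume that $c=1$, so that $|\de u|=1$ on $M$. Define
\[
\Phi=|\de u|^2-u.
\]

\bigskip
\noindent
{\bf Step 1.} We have $\Phi\leq1$ in $\Omega$, and on $M$,
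\begin{equation}\label{boundary Hessian}
D^2u(\nu,\nu)\geq2,\qquad D^2u(\nu,Y)=0\ \text{ for all }Y\in TM.
\end{equation}
\medskip

Let $U^{i\ov j}$ be the cofactors of $(u_{i\ov j})$. Since the determinant is identically $1$, we have $U^{i\ov j}u_{k\ov j}=\delta_{ik}$ and $U^{i\ov j}u_{i\ov jk}=U^{i\ov j}u_{i\ov j\,\ov k}=0$. Together with \eqref{AMGM}, this gives
\[
U^{i\ov j}\Phi_{i\ov j}=U^{i\ov j}u_{ki}\ov{u_{kj}}+\Delta_\C u-N\geq0.
\]
As $\Phi=1$ on $M$, the maximum principle shows that $\Phi\leq1$. Consequently, on $M$, we have $\de_\nu\Phi\geq0$ and $\de_Y\Phi=0$ for $Y\in TM$. Since $\nabla u=2\nu$ there, any vector $X$ satisfies
\[
\de_X\Phi=D^2u(\nu,X)-2\langle\nu,X\rangle,
\]
and \eqref{boundary Hessian} follows.

\bigskip
\noindent
{\bf Step 2.} $K\leq\sqrt h$ on $\Gamma$.
\bigskip

Fix a point of $\Gamma$ and a vector $X\in\Hor$. Note that $J(\nu+X)=T+JX$ is tangent to $M$. By \eqref{Q}, \eqref{level set}, \eqref{boundary Hessian} and Lemma \ref{splitting} (1),
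\[
\begin{split}
Q_u(\nu+X)&=\tfrac14\Big(D^2u(\nu,\nu)+2A(X,X)+2A(T+JX,T+JX)\Big)\\
&\geq\frac12\left(1+\frac1h\right)\geq\frac{1}{\sqrt h}.
\end{split}
\]
By \eqref{level set}, the Hermitian form $Q_u|_\Hor$ has determinant $K$. The Schur complement formula for the splitting $\C^N=\Hor\oplus\C\nu$ therefore gives
\[
1=\det(u_{i\ov j})=K\cdot\min_{X\in\Hor}Q_u(\nu+X)\geq\frac{K}{\sqrt h}.
\]

\bigskip
\noindent
{\bf Step 3.} $\int_MK(1-h)\,d\sigma\geq0$.
\bigskip

Since $|\de u|=1$ on $M$, Proposition \ref{formulas} reads
\[
\int_MK\,d\sigma=V(\Omega),\qquad\int_MKh\,d\sigma=(N+1)\int_\Omega(-u)\,dV.
\]
On the other hand, Step 1, an integration by parts, and \eqref{AMGM} give
\[
V(\Omega)\geq\int_\Omega\Phi\,dV=\int_\Omega(-u)(\Delta_\C u+1)\,dV\geq(N+1)\int_\Omega(-u)\,dV.
\]

\bigskip
\noindent
{\bf Step 4.} Conclusion.
\bigskip

By \eqref{mass eqn}, \eqref{Gauss eqn} and Step 2,
\begin{equation}\label{Serrin comparison}
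\int_MKh^{-N}d\sigma=1\leq\int_\Gamma\frac{K^2}{h}\,d\sigma\leq\int_MKh^{-1/2}d\sigma.
\end{equation}
Put $a=N-\frac12$. Convexity of $t\mapsto t^{-a}$ gives $h^{-a}-1\geq a(1-h)$, and so
\[
h^{-N}-h^{-1/2}\geq a\,h^{-1/2}(1-h)=a(1-h)+a\,(h^{-1/2}-1)(1-h).
\]
Multiply by $K$ and integrate. Using \eqref{Serrin comparison} and Step 3, we arrive at
\[
\int_MK\,(h^{-1/2}-1)(1-h)\,d\sigma\leq0.
\]
The integrand is positive wherever $h\neq1$, so $h\equiv1$. At the points of $M$ nearest to and farthest from the origin we have $|z|=h=1$. Hence $M=S$, and $u=|z|^2-1$ by the uniqueness in Theorem \ref{CKNS}.
\end{proof}

\section{Applications}\label{Applications}

\subsection{Stability}
A circular domain whose total Levi curvature is nearly constant is close in measure to a ball.

\begin{corollary}\label{stability}
Let $\Omega$ be a strongly pseudoconvex circular domain such that $\max_MK\leq(1+\varepsilon)\min_MK$. Then there is a ball $B$ with the same volume as $\Omega$ such that
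\[
V(\Omega\triangle B)\leq C\sqrt{\varepsilon}\;V(\Omega),
\]
where $C$ depends only on $n$.
\end{corollary}

\begin{proof}
The exponent in Theorem \ref{reverse} is less than $1$, so $I(\Omega)\leq1+\varepsilon$. Now use Theorem \ref{isoperimetric}.
\end{proof}

\subsection{An equation on projective space}
Theorem \ref{Theorem 1} can be restated as a uniqueness theorem for a complex Monge-Amp\`ere equation with a gradient term. The right-hand side below is decreasing in the unknown function, so the comparison principle does not apply.

\begin{corollary}
The only solution $\vp\in C^\infty(\CP^n)$ of
\[
(\FS+\ddbar\vp)^n=e^{-n\vp/2}\big(1+|\de\vp|^2_{\FS}\big)^{\frac{n+2}{2}}\,\FS^n
\]
is $\vp=0$.
\end{corollary}

\begin{proof}
The hypersurface $M_\vp$ is connected and bounds a circular domain. By \eqref{K on CP}, it has $K\equiv1$. Theorem \ref{Theorem 1} shows that it is the unit sphere.
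\end{proof}

\subsection{Self-similar hypersurfaces}
For Theorem \ref{Theorem 4}, we replace the isoperimetric inequality by the inequality of Martino-Montanari recalled in Proposition \ref{HK}.

\begin{proof}[Proof of Theorem \ref{Theorem 4}]
Let $r$ and $R$ be the minimum and maximum of $|z|$ on $M$. Where $|z|=R$, we have $h=R$ and $L\geq1/R$. Where $|z|=r$, we have $h=r$ and $0<L\leq1/r$. Therefore
\[
c\,r^{n+p}\leq1\leq c\,R^{n+p}.
\]
If $p<-n$, this forces $r=R$, and we are done. If $p=-n$, it forces $c=1$. If $p>-n$, we can arrange that $c=1$ by a dilation. We may thus assume that $K=h^p$ with $-n\leq p\leq1$.

Set $s=h^{-\frac{n+p}{n}}$, so that $K^{-1/n}=hs$. Since $s^n-1\geq n(s-1)$, we have
\[
\begin{split}
Kh^{-N}-\frac{K^2}{h}&=h^{2p-1}(s^n-1)\geq n\,h^{2p-1}(s-1)\\
&=n\big(K^{-1/n}-h\big)+n\big(h^{2p-1}-h\big)(s-1).
\end{split}
\]
In our range of $p$, the factors $h^{2p-1}-h$ and $s-1$ are both non-negative when $h\leq1$, and both non-positive when $h\geq1$. So the last term can be dropped. Integrating over $M$ and using \eqref{P and V}, \eqref{mass eqn} and \eqref{Gauss eqn}, we find
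\[
\int_MK^{-1/n}d\sigma\leq V(\Omega).
\]
Equality therefore holds in Proposition \ref{HK}, and $\Omega$ is a ball.
\end{proof}

\appendix

\section{Some Integral Formulas}\label{Appendix}

We derive here, in our normalization, the integral formulas used above. Formula \eqref{Reilly} and the inequality in Proposition \ref{HK} are due to Martino-Montanari \cite{MM10}, and \eqref{Pohozaev} is the standard Pohozaev identity.

Write $\nu=(\nu_1,\ldots,\nu_N)\in\C^N$. The area of $S$ is $2N$ times the volume of the unit ball, so the divergence theorem takes the form
\begin{equation}\label{divergence}
\int_\Omega\de_{\ov j}f\,dV=N\int_Mf\,\nu_j\,d\sigma.
\end{equation}

For a smooth real function $u$, let $U^{i\ov j}=\de\det(u_{k\ov l})/\de u_{i\ov j}$ be the cofactors of its complex Hessian. The symmetry of third derivatives and the homogeneity of the determinant give the familiar identities
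\begin{equation}\label{div free}
\de_iU^{i\ov j}=0,\qquad\de_{\ov j}U^{i\ov j}=0,\qquad U^{i\ov j}u_{i\ov j}=N\det(u_{i\ov j}).
\end{equation}

Suppose now that $u$ is constant on $M$, with $\de_\nu u>0$. Then $u_i=|\de u|\,\ov\nu_i$ on $M$. In unitary coordinates in which $\nu$ is the last basis vector, $U^{i\ov j}\ov\nu_i\nu_j=U^{N\ov N}$ is the determinant of $Q_u|_\Hor$. By \eqref{level set}, this determinant is $K|\de u|^n$. Hence
\begin{equation}\label{boundary cofactor}
U^{i\ov j}u_i\nu_j=K|\de u|^N\quad\text{on }M.
\end{equation}

\begin{proposition}\label{formulas}
Let $\Omega$ be strongly pseudoconvex, and let $u$ be the solution of \eqref{torsion}. Then
\begin{equation}\label{Reilly}
\int_MK|\de u|^N\,d\sigma=V(\Omega)
\end{equation}
and
\begin{equation}\label{Pohozaev}
\int_MKh\,|\de u|^{N+1}\,d\sigma=(N+1)\int_\Omega(-u)\,dV.
\end{equation}
\end{proposition}

\begin{proof}
Let $w\in C^\infty(\ov\Omega)$ satisfy $U^{i\ov j}w_{i\ov j}=0$. By \eqref{div free},
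\[
\de_{\ov j}\big(w\,U^{i\ov j}u_i\big)-\de_i\big(u\,U^{i\ov j}w_{\ov j}\big)=Nw.
\]
The second term on the left integrates to zero, because $u=0$ on $M$. From \eqref{divergence} and \eqref{boundary cofactor}, we get
\[
\int_Mw\,K|\de u|^N\,d\sigma=\int_\Omega w\,dV.
\]
Taking $w=1$ gives \eqref{Reilly}.

Next take $w=\langle z,\nabla u\rangle-2u$. Then $w_{i\ov j}$ is the derivative of $u_{i\ov j}$ along the position vector field, so $U^{i\ov j}w_{i\ov j}=\langle z,\nabla\det(u_{i\ov j})\rangle=0$. On $M$ we have $w=2h|\de u|$, while an integration by parts gives $\int_\Omega w\,dV=(2N+2)\int_\Omega(-u)\,dV$. This proves \eqref{Pohozaev}.
\end{proof}

\begin{proposition}\label{HK}
If $\Omega$ is strongly pseudoconvex, then
\[
V(\Omega)\leq\int_MK^{-1/n}\,d\sigma.
\]
If $\Omega$ is circular and equality holds, then $\Omega$ is a ball.
\end{proposition}

\begin{proof}
Let $u$ be the solution of \eqref{torsion}. By \eqref{AMGM}, \eqref{divergence}, H\"older's inequality and \eqref{Reilly},
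\[
V(\Omega)\leq\frac1N\int_\Omega\Delta_\C u\,dV=\int_M|\de u|\,d\sigma\leq V(\Omega)^{\frac1N}\left(\int_MK^{-1/n}d\sigma\right)^{\frac nN},
\]
which is the desired inequality.

In the case of equality we have $u_{i\ov j}=\delta_{ij}$, so $u-|z|^2$ is pluriharmonic. If $\Omega$ is circular, then $u$ is invariant under the circle action, by uniqueness. For $z\in\Omega$, the disc $\{\zeta z~|~|\zeta|\leq1\}$ lies in $\Omega$ by Lemma \ref{star}. The mean value property on this disc gives $u(z)-|z|^2=u(0)$. Thus $|z|$ is constant on $M$, and $\Omega$ is a ball.
\end{proof}

\end{document}
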